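\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\def\E{\mathbb{E}}
\def\P{\mathbb{P}}
\def\Z{\mathbb{Z}}
\def\eps{\varepsilon}
\def\cE{\mathcal{E}}
\def\cD{\mathcal{D}}
\DeclareMathOperator{\Vol}{Vol}

\begin{document}

\title[Random walks on growing networks]{Recurrence and transience on growing networks\\ from frozen heat kernels and volume growth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $(G_t)_{t\ge0}$ be a deterministic growing sequence of networks, and let $(X_t)$ be the walk from $x$ that uses $G_t$ at time $t$. When each $G_t$ is recurrent and the limit is transient, the type of $(X_t)$ depends on the rate of growth. We give criteria for this regime that involve only static quantities and need no regularity or laziness. The walk is transient if $\sum_n\sup_{t\ge n}p^{(t)}_{2n}(x,x)<\infty$, where $p^{(t)}$ is the heat kernel of the frozen network $G_t$. It is recurrent if $\sum_t1/\Vol_t(\sqrt t)=\infty$, where $\Vol_t(r)$ is the volume of the $r$-ball around $x$ in $G_t$. Under the standard on-diagonal upper bound the criteria match, so the volume series decides the type. We also show that on every bounded degree graph, simple random walk on a growing internal DLA cluster of $n(t)$ sites is transient exactly when the graph is transient and $\sum_t1/n(t)<\infty$. Consequently, the monotonicity conjectures of Dembo, Huang, and Sidoravicius and of Li and Park hold whenever the larger sequence satisfies the on-diagonal bound. For arbitrary sequences, the expected number of returns by time $T$ is monotone up to a factor $\log T$.
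\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

A walker moves on a network whose conductances $c_t$ increase according to a schedule fixed in advance. Li and Park~\cite{LP} proved that it is recurrent if the limiting network is recurrent, and transient if the initial network is transient. This leaves the case in which every network in the sequence is recurrent, for instance finite, while the limit is transient. Here the answer depends on how quickly the network grows. It is the case that motivated Dembo, Huang, and Sidoravicius~\cite{DHS}, one of whose guiding examples was the walk on a growing internal DLA cluster. They proposed part (a) of the following comparison principle, and Li and Park added part (b).

\begin{conjecture}[{\cite[Conjecture 1.8]{DHS}, \cite[Conjectures 7.1 and 7.3]{LP}}]\label{conj}
Let $G_t\subseteq G_t'$ be two growing sequences of graphs with uniformly bounded degrees, and let $(X_t)$ and $(Y_t)$ be the corresponding simple random walks from $x$.
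\textup{(a)} If $(X_t)$ is transient, so is $(Y_t)$.
\textup{(b)} If $(Y_t)$ is recurrent, so is $(X_t)$.
\end{conjecture}

Li and Park point out that their method does not detect the rate of growth. The existing results that do detect it rely on geometric hypotheses. For domains of $\Z^d$, $d\ge3$, lying between two balls of radius comparable to $f(t)$, it is shown in~\cite{DHS} that $\int f(t)^{-d}\,dt<\infty$ implies transience, with a converse under conditions on the shape and a separation of scales. Dembo, Huang, Morris, and Peres~\cite{DHMP} and Huang~\cite{Huang} use isoperimetry. Dembo, Huang, and Zheng~\cite{DHZ} obtain Gaussian estimates from volume regularity and uniform Poincar\'e inequalities. Kumamoto, Kijima, and Shirai~\cite{KKS} treat growing trees, boxes, and hypercubes. Moumeni~\cite{Mou}, who gave a second proof of the theorems of Li and Park, proves recurrence for finite networks that are kept fixed long enough to mix.

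Our main results are criteria that are sensitive to the rate of growth and hold for all growing networks. An \emph{environment} on a countable set $V$ is a sequence of symmetric functions $c_t:V\times V\to[0,\infty)$, non-decreasing in $t$, such that $\pi_t(v)=\sum_wc_t(v,w)$ is bounded in $t$ for each $v$. We write $G_t$ for the network $(V,c_t)$, which may be disconnected and may have loops or infinite degrees. The walk starts at a root $x$ with $\pi_0(x)>0$, and at time $t$ it moves according to $P_t(v,w)=c_t(v,w)/\pi_t(v)$. It is \emph{recurrent} (respectively, \emph{transient}) if almost surely it visits each vertex of the component of $x$ in the limiting network infinitely (respectively, finitely) often. Set
\[
\Lambda_T=\sum_{t<T}\frac{\P(X_t=x)}{\pi_t(x)}.
\]
Let $p^{(t)}_n=P_t^n$ be the heat kernel of the time-homogeneous walk on the \emph{frozen} network $G_t$. Let $\Vol_t(r)$ be the sum of $\pi_t$ over the ball of graph radius $r$ around $x$ in $G_t$. Throughout, $C$ denotes an absolute constant, whose value may change.

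The first theorem bounds the returns of the time-inhomogeneous walk by those of the frozen walks.

\begin{theorem}\label{thm:frozen}
For every environment and every $T\ge1$,
\[
\Lambda_T\le C\sum_{n<T}\ \sup_{t\ge n}\frac{p^{(t)}_{2n}(x,x)}{\pi_t(x)}.
\]
In particular, the walk is transient if $\sum_n\sup_{t\ge n}p^{(t)}_{2n}(x,x)<\infty$.
\end{theorem}

Thus static heat kernel bounds, however they were obtained, can be used directly for growing networks, and $G_t$ needs to be understood only up to time $2t$. The second theorem goes in the opposite direction.

\begin{theorem}\label{thm:volume}
For every environment and every $T\ge1$,
\[
\sum_{t<T}\frac1{\Vol_t(\sqrt t)}\le C\Lambda_T.
\]
If $\sum_t1/\Vol_t(\sqrt t)=\infty$, then the walk is recurrent.
\end{theorem}

For a constant environment this is the classical criterion $\sum_r r/\Vol(r)=\infty$; see~\cite{Grig}. It includes recurrence whenever the reciprocals of the total volumes are not summable, which is the half of \cite[Conjecture 1.2]{DHS} not covered by \cite[Theorem 1.4(a)]{DHS}.

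The two theorems match if there is a constant $A$ such that
\begin{equation}\label{eq:DU}
p^{(t)}_{2n}(x,x)\le\frac{A\,\pi_t(x)}{\Vol_t(\sqrt n)}\qquad\text{for all }1\le n\le t.
\end{equation}
This is the usual on-diagonal upper bound, required only at the root. It is one of the standard consequences of volume doubling and the Poincar\'e inequality~\cite{Del}.

\begin{corollary}\label{cor:iff}
Under \eqref{eq:DU}, $\Lambda_T$ is comparable to $\sum_{t<T}1/\Vol_t(\sqrt t)$, with constants depending only on $A$. The walk is transient if $\sum_t1/\Vol_t(\sqrt t)<\infty$, and recurrent otherwise.
\end{corollary}

\begin{example}\label{ex:box}
Let $G_t$ be the subgraph of $\Z^d$ induced on $\prod_{i=1}^d[-f_i(t),f_i(t)]$, where each $f_i(t)\in\{1,2,\dots,\infty\}$ is non-decreasing. Then the walk is transient if
\[
\sum_{t\ge1}\ \prod_{i=1}^d\frac1{\min(f_i(t),\sqrt t)}<\infty,
\]
and recurrent otherwise. For the thickening slab $\Z^2\times[-f(t),f(t)]$, the condition is $\sum_t1/(tf(t))<\infty$.
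\end{example}

Next we consider growth inside a fixed network $G=(V,c)$ of arbitrary geometry, where \eqref{eq:DU} may fail. Assume that $\pi(v)=\sum_wc(v,w)<\infty$ for all $v$ and that $c_t\le c$. Let $(S_n)$ be the walk on $G$ from $x$, and $p_n$ its heat kernel. The \emph{interior} of $G_t$ is $I_t=\{v:c_t(v,\cdot)=c(v,\cdot)\}$. Define
\[
\beta_t=\inf_\tau\sum_{v:\pi_t(v)>0}\frac{\P(\tau<\infty,\ S_\tau=v)^2}{\pi_t(v)},
\]
where $\tau$ ranges over randomized stopping times such that $S_n\in I_t$ for all $n<\tau$. So $1/\beta_t$ is the largest volume over which the static walk can be spread before it feels the boundary of $G_t$. Enlarging $G_t$ within $G$ can only decrease $\beta_t$.

\begin{theorem}\label{thm:sub}
For every environment with $c_t\le c$ and every $T\ge1$,
\[
\Lambda_T\le C\sum_{t<T}\left(\frac{p_{2t}(x,x)}{\pi(x)}+\beta_t\right).
\]
\end{theorem}

Recall that \emph{internal DLA}~\cite{LBG} on a graph $G$ starts with $A_1=\{x\}$, and forms $A_{k+1}$ by adding to $A_k$ the first vertex outside $A_k$ visited by a new simple random walk from $x$. The shape of $A_k$ depends strongly on $G$ and is known only in special cases. Nevertheless, the walk on the growing cluster obeys the same law on every bounded degree graph.

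\begin{theorem}\label{thm:idla}
Let $G$ be an infinite connected graph with degrees at most $M$, and let $n(t)\ge2$ be deterministic non-decreasing integers. Let $G_t$ be the subgraph induced on $A_{n(t)}$. For almost every realization of the clusters, simple random walk on $(G_t)$ is transient if
\[
G\text{ is transient}\qquad\text{and}\qquad\sum_t\frac1{n(t)}<\infty,
\]
and is recurrent otherwise. In the transient case, the walk on any growing sequence $(G_t')$ with $G_t\subseteq G_t'\subseteq G$ is also transient. Moreover, the mean of $\Lambda_T$ over the clusters is comparable to $\sum_{t<T}\big(p_{2t}(x,x)+1/n(t)\big)$, with constants depending only on $M$.
\end{theorem}

In particular, every transient bounded degree graph has a transient growing sequence of finite subgraphs at every rate of growth that the total volume test permits. Finally, we return to Conjecture~\ref{conj}.

\begin{theorem}\label{thm:mono}
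Let $c_t\le c_t'$ be two environments, with walks $(X_t)$ and $(Y_t)$ and Green functions $\Lambda_T$ and $\Lambda_T'$.
\begin{enumerate}
\item[(i)] If $(c_t')$ satisfies \eqref{eq:DU}, then $(X_t)$ is recurrent or $(Y_t)$ is transient.
\item[(ii)] The same holds if $c_t'\le c$ for a network $G$ in which the smaller environment satisfies $\beta_t\le A/\sum_v\pi_t(v)$ for some constant $A$.
\item[(iii)] With no hypothesis, $\Lambda'_T\le C\Lambda_T\log T$ for all $T\ge2$. If $(X_t)$ is not recurrent, then $\Lambda_T'=O(\log T)$.
\end{enumerate}
\end{theorem}

The alternative in (i) and (ii) implies both parts of Conjecture~\ref{conj}. We do not prove the conjecture in general, and (iii) leaves room for it to fail by a slowly growing factor.

Here is the idea behind Theorem~\ref{thm:frozen}. Consider the Green function at $x$ of the frozen network $G_t$, with killing at rate about $1/t$. It falls when edges are added, and it rises when the killing rate is lowered. The error made by freezing the environment is controlled by the total fall. The total fall is at most the initial value plus the total rise, and each rise is a static quantity. Two earlier ideas enter. One is the accumulated current of Li and Park, whose energy computation contains a bound on collision probabilities that they did not need. The other is Moumeni's comparison of two Dirichlet forms \cite[Section 3]{Mou}, which we apply to resolvents, one time scale at a time.

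\subsection{Section overview}
Section~\ref{sec:prelim} fixes notation and derives the collision bound. Theorems~\ref{thm:frozen} and~\ref{thm:volume} are proved in Sections~\ref{sec:frozen} and~\ref{sec:volume}, and Theorems~\ref{thm:sub} and~\ref{thm:idla} in Section~\ref{sec:sub}. Section~\ref{sec:mono} contains the proofs of Corollary~\ref{cor:iff}, Example~\ref{ex:box}, and Theorem~\ref{thm:mono}. Section~\ref{sec:open} lists some questions.

\section{Preliminaries}\label{sec:prelim}

\subsection{Review of Dirichlet forms and resolvents}
Let $W_t=\{v:\pi_t(v)>0\}$ and $\langle f,g\rangle=\sum_vf(v)g(v)$. For a function $f$, and a signed measure $\mu$ supported on $W_t$, put
\[
\|f\|_t^2=\sum_v\pi_t(v)f(v)^2,\qquad |\mu|_t^2=\sum_{v\in W_t}\frac{\mu(v)^2}{\pi_t(v)}.
\]
Then $|\langle\mu,f\rangle|\le|\mu|_t\|f\|_t$. The first norm is non-decreasing in $t$ and the second is non-increasing. The operator $P_t$ is a self-adjoint contraction of $\ell^2(W_t,\pi_t)$, and $\mu P_t$ has density $P_t(\mu/\pi_t)$ with respect to $\pi_t$. We write $\Delta_tf=\pi_t(f-P_tf)$ and $\cE_t(f)=\langle\Delta_tf,f\rangle$.

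For $\lambda>0$, define a bilinear form on measures with finite $|\cdot|_t$ by
\[
H_t^\lambda(\mu,\mu')=\big\langle\mu,(1+\lambda-P_t)^{-1}(\mu'/\pi_t)\big\rangle,
\]
and abbreviate $H_t^\lambda(\mu,\mu)$ to $H_t^\lambda(\mu)$. The variational formula
\[
H_t^\lambda(\mu)=\sup_f\big\{2\langle\mu,f\rangle-\cE_t(f)-\lambda\|f\|_t^2\big\},
\]
over finitely supported $f$, shows that $H_t^\lambda(\mu)$ decreases when conductances increase. Hence $H_t^\lambda-H_{t+1}^\lambda$ is positive semidefinite. The spectral theorem gives
\begin{equation}\label{eq:contract}
H_t^\lambda(\mu P_t)\le H_t^\lambda(\mu)\le|\mu|_t^2/\lambda.
\end{equation}
Let $\sigma_t$ be the spectral measure on $[-1,1]$ with moments $\int\xi^n\,d\sigma_t=p_n^{(t)}(x,x)/\pi_t(x)$, and set
\begin{equation}\label{eq:R}
R_t(\lambda)=H_t^\lambda(\delta_x)=\int\frac{d\sigma_t(\xi)}{1+\lambda-\xi}=\sup_f\frac{f(x)^2}{\cE_t(f)+\lambda\|f\|_t^2}.
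\end{equation}

It is enough to count visits to $x$. Indeed, a fixed path between $x$ and $y$ in the limiting network is present from some time on, and the walk then follows it in either direction with probability bounded below. By the conditional Borel--Cantelli lemma, almost surely $x$ is visited infinitely often if and only if $y$ is. In particular, $\Lambda_\infty<\infty$ implies transience.

\subsection{Basic observations}
We treat two walks at once: the \emph{free} walk, and the walk \emph{killed} at its first return to $x$. In either case let $\nu_t$ be the law of $X_t$ on the event that the walk is alive, let $q_t$ be its total mass, and set
\[
\mu_t=\nu_t+(1-q_t)\delta_x,\qquad\rho_t=\nu_t/\pi_t,\qquad\kappa_t=|\nu_t|_t^2,\qquad L_T=\sum_{t<T}\rho_t(x),
\]
with $\rho_t=0$ off $W_t$. For the free walk, $\mu_t=\nu_t$ and $L_T=\Lambda_T$. For the killed walk, $L_T=1/\pi_0(x)$. In both cases $\nu_{t+1}\le\nu_tP_t$, so $\kappa_t$ is non-increasing and $0\le\rho_t\le1/\pi_0(x)$. Also $\mu_{t+1}=\nu_tP_t+(1-q_t)\delta_x$, which gives
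\begin{equation}\label{eq:heat}
\Delta_t\rho_t=\mu_t-\mu_{t+1}.
\end{equation}
The next lemma comes from the computation in \cite[Lemma 2.3]{LP}, keeping a term that is discarded there.

\begin{lemma}\label{lem:energy}
For either walk and every $T\ge1$,
\[
\sum_{t<T}\kappa_t\le2L_T\qquad\text{and}\qquad q_T^2\,R_T(1/T)\le2L_T.
\]
\end{lemma}

\begin{proof}
Orient each pair $e=\{v,w\}$, and let $(D_tf)(e,u)=1_{\{u\le c_t(e)\}}(f(v)-f(w))$ for $u>0$. In $L^2$ of counting measure times Lebesgue measure, $\langle D_sf,D_tg\rangle=\langle\Delta_sf,g\rangle$ whenever $s\le t$ and $\|f\|_s,\|g\|_t<\infty$. Let $J=\sum_{t<T}D_t\rho_t$. By \eqref{eq:heat},
\[
\|J\|^2=\sum_{t<T}\big\langle(\mu_t-\mu_{t+1})+2(\delta_x-\mu_t),\rho_t\big\rangle\le2L_T-\sum_{t<T}\kappa_t.
\]
This proves the first claim, and also $\|J\|^2+T\kappa_T\le2L_T$. For finitely supported $f$ we have $\langle J,D_Tf\rangle=\langle\delta_x-\mu_T,f\rangle=q_Tf(x)-\langle\nu_T,f\rangle$. By Cauchy--Schwarz,
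\[
q_T^2f(x)^2\le\big(\|J\|^2+T\kappa_T\big)\big(\cE_T(f)+\|f\|_T^2/T\big),
\]
and the second claim follows from \eqref{eq:R}.
\end{proof}

Let $\cD_T$ be the set of powers of two in $[1,T)$. A non-increasing sequence $b_t\ge0$ satisfies $\sum_{a\in\cD_T}ab_a\le2\sum_{t<T}b_t$. Therefore
\begin{equation}\label{eq:dyadic}
\sum_{a\in\cD_T}a\kappa_a\le4L_T.
\end{equation}
Both of our upper bounds on $\Lambda_T$ use this in the following way.

\begin{lemma}\label{lem:block}
Suppose that the free walk satisfies $\sum_{t=a}^{2a-1}\rho_t(x)\le\sqrt{a\kappa_a\gamma_a}$ for all $a\in\cD_T$. Then $\Lambda_T\le2/\pi_0(x)+4\sum_{a\in\cD_T}\gamma_a$.
\end{lemma}

\begin{proof}
Let $\Gamma=\sum_{a\in\cD_T}\gamma_a$. By Cauchy--Schwarz and \eqref{eq:dyadic},
\[
\Lambda_T\le1/\pi_0(x)+2\sqrt{\Lambda_T\Gamma}\le1/\pi_0(x)+\Lambda_T/2+2\Gamma.\qedhere
\]
\end{proof}

\section{Transience from frozen heat kernels}\label{sec:frozen}

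In this section we prove Theorem~\ref{thm:frozen}, working with the free walk. We obtain it from a stronger statement in terms of the static quantities
\[
\eps_a=\frac1a\int\frac{d\sigma_a(\xi)}{(1+1/a-\xi)^2}.
\]
Comparing integrands with \eqref{eq:R} shows that
\begin{equation}\label{eq:eps}
R_a(1/a)-R_a(2/a)\le\eps_a\le R_a(1/a).
\end{equation}

\begin{proposition}\label{prop:frozen}
For every environment, $\Lambda_T\le C\big(1/\pi_0(x)+\sum_{a\in\cD_T}\eps_a\big)$.
\end{proposition}

\begin{proof}
Fix $a\in\cD_T$, let $\lambda=1/a$, and write $H_t=H_t^\lambda$. The measure $(1+\lambda)\mu_t-\mu_{t+1}$ has density $(1+\lambda-P_t)\rho_t$ with respect to $\pi_t$. Hence
\[
\rho_t(x)=(1+\lambda)H_t(\mu_t,\delta_x)-H_t(\mu_{t+1},\delta_x).
\]
In terms of $y_t=H_t(\mu_t,\delta_x)\ge0$, this reads
\[
\rho_t(x)=(1+\lambda)y_t-y_{t+1}-(H_t-H_{t+1})(\mu_{t+1},\delta_x).
\]
Multiply by $(1+\lambda)^{-(t-a+1)}$, which lies in $[1/e,1]$ for $a\le t<2a$, and sum over this range. The terms containing $y$ telescope, so
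\begin{equation}\label{eq:duhamel}
\frac1e\sum_{t=a}^{2a-1}\rho_t(x)\le y_a+\sum_{t=a}^{2a-1}\big|(H_t-H_{t+1})(\mu_{t+1},\delta_x)\big|.
\end{equation}
The first term satisfies
\[
y_a\le|\mu_a|_a\,\big\|(1+\lambda-P_a)^{-1}(\delta_x/\pi_a)\big\|_a=\sqrt{a\kappa_a\eps_a}.
\]
Each form $H_t-H_{t+1}$ is positive semidefinite. By Cauchy--Schwarz, first for these forms and then in $t$, the square of the last sum in \eqref{eq:duhamel} is at most
\[
\sum_{t=a}^{2a-1}\big(H_t(\delta_x)-H_{t+1}(\delta_x)\big)\cdot\sum_{t=a}^{2a-1}\big(H_t(\mu_{t+1})-H_{t+1}(\mu_{t+1})\big).
\]
The first factor equals $F_a:=R_a(1/a)-R_{2a}(1/a)$. In the second factor, \eqref{eq:contract} lets us replace $H_t(\mu_{t+1})$ by $H_t(\mu_t)$. That sum then telescopes and is at most $H_a(\mu_a)\le a\kappa_a$. So the hypothesis of Lemma~\ref{lem:block} holds with $\gamma_a=2e^2(\eps_a+F_a)$.

It remains to bound the total fall $\sum_aF_a$. Regrouping the terms and using \eqref{eq:eps},
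\[
\sum_{a\in\cD_T}F_a\le R_1(1)+\sum_{a\in\cD_T,\,a\ge2}\big(R_a(1/a)-R_a(2/a)\big)\le\frac1{\pi_0(x)}+\sum_{a\in\cD_T}\eps_a.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:frozen}]
Let $h_n=\sup_{t\ge n}p_{2n}^{(t)}(x,x)/\pi_t(x)$, so that $h_0=1/\pi_0(x)$. We claim that for $\xi\in[-1,1]$,
\[
(1+1/a-\xi)^{-2}\le32\sum_{n=0}^a(n+1)\xi^{2n}.
\]
For $\xi\le1/2$ the left side is at most $4$, and the term $n=0$ suffices. For $\xi>1/2$, let $m=\min(a,\lfloor1/(1-\xi)\rfloor)$, with $m=a$ if $\xi=1$. Then the left side is at most $(m+1)^2$, while $\xi^{2n}\ge1/16$ for $n\le m$. This proves the claim.

Integrating against $\sigma_a$ gives $\eps_a\le(32/a)\sum_{n\le a}(n+1)h_n$. The sum of $1/a$ over the powers of two $a\ge n$ is at most $4/(n+1)$. Hence $\sum_{a\in\cD_T}\eps_a\le128\sum_{n<T}h_n$, and Proposition~\ref{prop:frozen} completes the proof.
\end{proof}

\section{Recurrence from volume growth}\label{sec:volume}

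In this section we prove Theorem~\ref{thm:volume}. We need to know that mass which is already spread out cannot leave a ball much faster than diffusively. The next lemma is a version of the integrated maximum principle; compare \cite{CGZ,DHZ}. Placing the weights on edges, rather than on vertices, removes the need for laziness.

\begin{lemma}\label{lem:escape}
Let $0\le a<b\le T$ and $n=b-a$, and let $d$ be the graph distance from $x$ in $G_T$. Let $r\ge0$ and $w\ge\sqrt n$. Let $\eta_a$ be a finite measure supported on $W_a\cap\{d\le r\}$ with $|\eta_a|_a<\infty$, and let $\eta_{t+1}=\eta_tP_t$. Then
\[
\eta_b\{d>r+3w\}\le4\,|\eta_a|_a\sqrt{\Vol_T(r+3w)}\;e^{-w/(4\sqrt n)}.
\]
\end{lemma}

\begin{proof}
We work in the component of $x$ in $G_T$, and may assume that $\eta_a\neq0$ and that the volume is finite. Let $\alpha=1/(2\sqrt n)$ and $\delta>0$. For real $s$, define
\[
\phi(s)=\min\big\{1,(s-r-w)_+/w\big\},\qquad\theta(s)=\delta\exp\big(\alpha\min\{(s-r)_+,w\}\big).
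\]
For a vertex $z$, let $\phi_z,\theta_z$ be the values at $d(z)$. For an edge $e=\{y,z\}$ of $G_T$, let $\phi_e,\theta_e$ be the values at $(d(y)+d(z))/2$. This number is within $1/2$ of $d(z)$, so
\[
|\phi_e-\phi_z|\le1/(2w),\qquad|\theta_e-\theta_z|\le\alpha\theta_e.
\]
Put $u_t=\eta_t/\pi_t$ and $F_e(u)=\phi_eu+\frac12\theta_eu^2$, and consider the finite quantity
\[
\Phi_t=\sum_{y,z}c_t(y,z)\,F_{\{y,z\}}(u_t(y)),
\]
where the sum is over ordered pairs.

Fix $t\in[a,b)$ and $z\in W_{t+1}$. Split each conductance $c_{t+1}(y,z)$ into an old part $c_t(y,z)$, which carries the value $u=u_t(y)$, and a new part, which carries the value $u=0$. The conductance-weighted mean of these values is $\bar u=u_{t+1}(z)$. For a value $u$ carried by the edge $e$,
\begin{align*}
F_e(u)-F_e(\bar u)-(\phi_z+\theta_z\bar u)(u-\bar u)
&=\big(\phi_e-\phi_z+(\theta_e-\theta_z)\bar u\big)(u-\bar u)+\tfrac12\theta_e(u-\bar u)^2\\
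&\ge-\frac{(\phi_e-\phi_z)^2}{\theta_e}-\alpha^2\theta_e\bar u^2.
\end{align*}
Sum this against the conductances at $z$, and then over $z$. The last term on the left cancels at each $z$, and $F_e(0)=0$, so the left side sums to $\Phi_t-\Phi_{t+1}$. If $\phi_e\ne\phi_z$, then $d(z)\le r+3w$ and $\theta_e\ge\delta e^{\alpha w}/2$. Since $w^2\ge n$ and $2\alpha^2=1/(2n)$, we obtain
\[
\Big(1-\frac1{2n}\Big)\Phi_{t+1}\le\Phi_t+\frac{\Vol_T(r+3w)\,e^{-\alpha w}}{n\delta}.
\]
Iterate this $n$ times, using $(1-1/(2n))^n\ge1/2$. On edges touching $\{d\le r\}$ we have $\phi_e=0$ and $\theta_e\le2\delta$, so $\Phi_a\le\delta|\eta_a|_a^2$. On edges touching $\{d>r+3w\}$ we have $\phi_e=1$. Therefore
\[
\eta_b\{d>r+3w\}\le\Phi_b\le2\delta|\eta_a|_a^2+2\Vol_T(r+3w)\,e^{-\alpha w}/\delta.
\]
Optimizing over $\delta$ proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:volume}]
We show that, for both the free and the killed walk,
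\begin{equation}\label{eq:lower}
q_T^2\sum_{t<T}\frac1{\Vol_t(\sqrt t)}\le CL_T.
\end{equation}
Fix $j\ge1$ with $2^j<T$, and let $d$ be the distance from $x$ in $G_{2^j}$. For $0\le k<j$, set $w_k=4(j-k)2^{k/2}$. Let $r_0=1$ and $r_{k+1}=r_k+3w_k$. Since $12\sum_{i\ge1}i2^{-i/2}<99$, we have $r_j\le100\cdot2^{j/2}$. Write $U_j=\Vol_{2^j}(100\cdot2^{j/2})$.

Suppose the walk is alive at time $2^j$. Because $d(X_1)\le r_0$, either $d(X_{2^j})\le r_j$, or there is $k<j$ with $d(X_{2^k})\le r_k$ and $d(X_{2^{k+1}})>r_{k+1}$. The first case has probability at most $\sqrt{\kappa_{2^j}U_j}$, by Cauchy--Schwarz. For the second, apply Lemma~\ref{lem:escape} to the restriction of $\nu_{2^k}$ to $\{d\le r_k\}$; ignoring later killing only increases the probability. This gives
\[
q_T\le4\sqrt{U_j}\sum_{k=0}^je^{-(j-k)}\sqrt{\kappa_{2^k}},
\qquad\text{so}\qquad
q_T\sqrt{\frac{2^j}{U_j}}\le4\sum_{k=0}^j\Big(\frac{\sqrt2}e\Big)^{j-k}\sqrt{2^k\kappa_{2^k}}.
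\]
The last inequality is trivially true if $U_j=\infty$. By Young's convolution inequality and \eqref{eq:dyadic},
\[
q_T^2\sum_{j\ge1:\,2^j<T}2^j/U_j\le CL_T.
\]
The function $t\mapsto\Vol_t(\sqrt t)$ is non-decreasing and at least $\pi_0(x)$, and its value at $t=2^{j+14}$ is at least $U_j$. Grouping the sum in \eqref{eq:lower} into dyadic blocks, and using $L_T\ge1/\pi_0(x)$ for the terms with $t<2^{15}$, we get \eqref{eq:lower}.

For the free walk, \eqref{eq:lower} is the stated lower bound on $\Lambda_T$. For the killed walk, $L_T=1/\pi_0(x)$. So if the series diverges then $q_T\to0$, that is, the walk almost surely returns to $x$. The series also diverges for every shifted environment $(c_{s+t})_{t\ge0}$, because $\Vol_{s+t}(\sqrt t)\le\Vol_{s+t}(\sqrt{s+t})$. By the Markov property, $x$ is almost surely visited infinitely often.
\end{proof}

\section{Growing subnetworks and internal DLA}\label{sec:sub}

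In this section we prove Theorems~\ref{thm:sub} and~\ref{thm:idla}, working with the free walk. The occupation density over a block of time is almost subharmonic in the interior, so we can evaluate it along the static walk $(S_n)$.

\begin{proof}[Proof of Theorem~\ref{thm:sub}]
Let $g_i=p_{2i}(x,x)/\pi(x)=\sum_vp_i(x,v)^2/\pi(v)$, which is non-increasing in $i$. Fix $a\in\cD_T$ and let $u=\sum_{t=a}^{2a-1}\rho_t$. This function is bounded, and $\|u\|_a\le a\sqrt{\kappa_a}$.

At a vertex of $I_a$, the conductances $c_t$ agree with $c$ for all $t\ge a$. So by \eqref{eq:heat}, with $P$ the transition operator of $G$,
\[
u-Pu=(\mu_a-\mu_{2a})/\pi\le\rho_a\qquad\text{on }I_a.
\]
Let $\tau$ be admissible in the definition of $\beta_a$, and let $m(v)=\P(\tau<\infty,S_\tau=v)$. Then $u(S_{n\wedge\tau})+\sum_{i<n\wedge\tau}\rho_a(S_i)$ is a submartingale, and hence
\[
u(x)\le\langle m,u\rangle+\E[u(S_a);a<\tau]+\sum_{i<a}\E[\rho_a(S_i);i<\tau].
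\]
On $\{i<\tau\}$ the vertex $S_i$ lies in $I_a$, where $\pi=\pi_a$. By Cauchy--Schwarz, $\E[f(S_i);i<\tau]\le\sqrt{g_i}\,\|f\|_a$ for $f\ge0$. Taking the infimum over $\tau$ and using $a\sqrt{g_a}\le\sum_{i<a}\sqrt{g_i}$, we find
\[
u(x)\le\sqrt{\kappa_a}\Big(a\sqrt{\beta_a}+2\sum_{i<a}\sqrt{g_i}\Big).
\]
Thus Lemma~\ref{lem:block} applies with $\gamma_a=2a\beta_a+8a^{-1}\big(\sum_{i<a}\sqrt{g_i}\big)^2$.

Since $\beta_t$ is non-increasing, $\sum_{a\in\cD_T}a\beta_a\le2\sum_{t<T}\beta_t$. By Cauchy--Schwarz again,
\[
\sum_{a\in\cD_T}\frac1a\Big(\sum_{i<a}\sqrt{g_i}\Big)^2\le\sum_{a\in\cD_T}\frac2{\sqrt a}\sum_{i<a}\sqrt{i+1}\,g_i\le8\sum_{i<T}g_i.
\]
Finally, $1/\pi_0(x)$ equals $g_0$ if $x\in I_0$ and equals $\beta_0$ otherwise.
\end{proof}

For internal DLA, no shape theorem is needed to estimate $\beta_t$. The growth rule itself prevents harmonic measure from accumulating at any one vertex.

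\begin{lemma}\label{lem:idla}
In the setting of Theorem~\ref{thm:idla}, $\E\beta_t\le2M^2/n(t)$.
\end{lemma}

\begin{proof}
Write $n=n(t)$ and $\mathcal F_k=\sigma(A_1,\dots,A_k)$. Let $\partial A_k$ be the set of vertices of $A_k$ with a neighbor outside $A_k$. Given $\mathcal F_k$, let $\omega_k$ be the distribution of the first vertex of $\partial A_k$ visited by simple random walk from $x$.

Choosing $k$ uniformly from $\{1,\dots,n\}$ and stopping on $\partial A_k$ gives an admissible stopping time for $G_t$. Since $\pi_t\ge1$ on $A_n$,
\[
\beta_t\le\frac1{n^2}\sum_v\Big(\sum_{k\le n}\omega_k(v)\Big)^2.
\]
Given $\mathcal F_l$, the particle that creates $A_{l+1}$ settles at a neighbor of $v$ with probability at least $\omega_l(v)/M$. At most $M$ particles ever settle at neighbors of $v$. Hence $\E[\sum_{l\ge k}\omega_l(v)\mid\mathcal F_k]\le M^2$, and
\[
\E\Big(\sum_{k\le n}\omega_k(v)\Big)^2\le2\sum_{k\le n}\E\Big[\omega_k(v)\sum_{l\ge k}\omega_l(v)\Big]\le2M^2\sum_{k\le n}\E\,\omega_k(v).
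\]
Summing over $v$ gives $2M^2n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:idla}]
Suppose that $G$ is transient and $\sum_t1/n(t)<\infty$. Then $\sum_t\beta_t<\infty$ almost surely by Lemma~\ref{lem:idla}, so Theorem~\ref{thm:sub} gives transience. The same holds for any larger sequence inside $G$, since its values of $\beta_t$ are no larger. If $\sum_t1/n(t)=\infty$, then Theorem~\ref{thm:volume} gives recurrence, because $\Vol_t\le Mn(t)$. If $G$ is recurrent, so is the limiting graph by Rayleigh monotonicity, and the walk is recurrent by \cite[Theorem 1.6]{LP}.

The upper bound on the mean of $\Lambda_T$ follows from Theorem~\ref{thm:sub} and Lemma~\ref{lem:idla}. For the lower bound, Theorem~\ref{thm:volume} gives $\sum_{t<T}1/n(t)\le CM\Lambda_T$. By \eqref{eq:R}, $R_T(1/T)$ is at least the corresponding quantity for $G$. So Lemma~\ref{lem:energy} gives
\[
2\Lambda_T\ge\sum_{i\ge0}(1+1/T)^{-i-1}\frac{p_i(x,x)}{\pi(x)}\ge\frac1{e^2M}\sum_{t<T}p_{2t}(x,x).\qedhere
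\]
\end{proof}

\section{The sharp criterion and monotonicity}\label{sec:mono}

\begin{proof}[Proof of Corollary~\ref{cor:iff}]
For $t\ge n$ we have $\Vol_t(\sqrt n)\ge\Vol_n(\sqrt n)$. So under \eqref{eq:DU}, the $n$-th term in Theorem~\ref{thm:frozen} is at most $A/\Vol_n(\sqrt n)$ for $n\ge1$. The term $n=0$ equals $1/\Vol_0(0)$. Now combine Theorems~\ref{thm:frozen} and~\ref{thm:volume}.
\end{proof}

\begin{proof}[Proof of Example~\ref{ex:box}]
We check \eqref{eq:DU} by the usual argument of Nash. Freeze the box and let $N(r)=\prod_i\min(f_i,r)$. For $r\ge1$ this is comparable to $\Vol(r)$, with constants depending only on $d$. For an integer $r\ge1$, cut the box into sub-boxes whose $i$-th sides have between $\min(f_i,r)$ and $2r$ vertices. The Poincar\'e inequality on each sub-box gives
\[
\|g\|^2\le Kr^2\cE(g)+\frac K{N(r)}\Big(\sum_v\pi(v)|g(v)|\Big)^2,\qquad K=K(d)\ge1.
\]
Apply this to the density $k_n$ of the lazy walk from $x$ after $n$ steps, and let $u_n=\|k_n\|^2$. Since $\cE(k_n)\le2(u_n-u_{n+1})$,
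\[
u_{n+1}-K/N(r)\le\big(1-1/(2Kr^2)\big)\big(u_n-K/N(r)\big).
\]
Use $r=1,2,4,\dots$ in turn, each for $K'r^2$ steps, with $K'=K'(d)$ so large that the accumulated factor for each $r$ is at most $2^{-d-1}$. As $N(2r)\le2^dN(r)$, induction gives $u_n\le K''(d)/N(\sqrt n)$ for $n\ge1$.

Among $2n$ lazy steps, the number of actual moves is even with probability $1/2$, and even return probabilities are non-increasing. So $p_{2n}(x,x)/\pi(x)\le2u_n$. This proves \eqref{eq:DU}, and Corollary~\ref{cor:iff} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:mono}]
We mark the quantities of the larger environment with a prime.

(i) Suppose $(X_t)$ is not recurrent. Then $\sum_t1/\Vol_t(\sqrt t)<\infty$ by Theorem~\ref{thm:volume}. Since $\Vol_t'\ge\Vol_t$, Corollary~\ref{cor:iff} shows that $(Y_t)$ is transient.

(ii) Suppose again that $(X_t)$ is not recurrent. By Theorem~\ref{thm:volume} and the hypothesis, $\sum_t\beta_t'\le\sum_t\beta_t<\infty$. By \cite[Theorem 1.6]{LP} and Rayleigh monotonicity, the walk on $G$ from $x$ is transient. So Theorem~\ref{thm:sub} gives $\Lambda_\infty'<\infty$.

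(iii) By \eqref{eq:eps} and \eqref{eq:R}, $\eps_a'\le R_a'(1/a)\le R_a(1/a)$. Proposition~\ref{prop:frozen} therefore gives
\begin{equation}\label{eq:compare}
\Lambda_T'\le C\Big(\frac1{\pi_0(x)}+\sum_{a\in\cD_T}R_a(1/a)\Big).
\end{equation}
By Lemma~\ref{lem:energy} for the free walk, each term in the parentheses is at most $2\Lambda_T$. This proves the first claim.

If $(X_t)$ is not recurrent, there is a time $s$ such that the walk started from $x$ at time $s$ never returns with some probability $q>0$. Apply Lemma~\ref{lem:energy} to the killed walk in the environment $(c_{s+t})_{t\ge0}$. For $a>2s$ we get
\[
R_a(1/a)\le2R_a\big(1/(a-s)\big)\le\frac4{q^2\pi_0(x)}.
\]
So the terms in \eqref{eq:compare} are bounded, and $\Lambda_T'=O(\log T)$.
\end{proof}

\section{Open questions}\label{sec:open}

The logarithm in Theorem~\ref{thm:mono}(iii) arises because we bound each dyadic scale separately, and we have no matching example.

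\begin{question}
What is the order of growth in $T$ of the supremum of $\Lambda_T'/\Lambda_T$ over all pairs of environments with $c_t\le c_t'$?
\end{question}

Theorem~\ref{thm:frozen} uses the heat kernel of $G_t$ at all times up to $2t$, although Proposition~\ref{prop:frozen} gives little weight to the short times.

\begin{question}
Does $\sum_tp^{(t)}_{2t}(x,x)<\infty$ already imply transience?
\end{question}

Finally, Theorem~\ref{thm:frozen} applies at any speed of diffusion, whereas the radius $\sqrt t$ in Theorem~\ref{thm:volume} is suited to diffusive networks.

\begin{question}
If the frozen networks satisfy uniform sub-Gaussian heat kernel estimates with walk dimension $d_w>2$, does $\sum_t1/\Vol_t(t^{1/d_w})=\infty$ imply recurrence?
\end{question}

\end{document}
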